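\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\MTE}{\mathrm{MTE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\allowdisplaybreaks

\title{A Rate-Optimal Confidence Band for the Marginal Treatment Effect Function under Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence bands for the marginal treatment effect (MTE) function usually rest on a smoothness condition that the data cannot verify. We show that no such condition is needed when the outcome and selection errors are jointly log-concave, a nonparametric class that contains the normal selection model. In this class the MTE inherits its regularity from the distribution of the selection error, and we quantify this by an asymptotically sharp inequality. We then give a closed-form band with finite-sample coverage over the whole class. The user supplies no bandwidth, smoothness constant or link function, and outcomes may be unbounded. Under a probit or logit link the width is of order $(\log n/n)^{2/7}$. No honest band has a smaller order, even when the link is known and the errors are normal. For rougher links, the same band attains the minimax rate without knowing their smoothness.

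\medskip
\noindent\textit{Keywords}: marginal treatment effect; uniform confidence band; honest inference; log-concavity; minimax rate.

\medskip
\noindent\textit{JEL Classification}: C12, C14, C21, C26.
\end{abstract}

\section{Introduction}

The marginal treatment effect (MTE) function describes how the gain from a treatment varies with the unobserved resistance to taking it (Bj\"orklund and Moffitt, 1987; Heckman and Vytlacil, 2005). Conclusions about its shape require a band that covers the whole function. Tsuda, Jin and Okui (2025) construct one around a local quadratic estimator. They assume that the MTE is twice continuously differentiable, and they undersmooth so that the bias vanishes asymptotically.

The bias is the basic difficulty. At a given sample size it depends on the curvature of the MTE, which in a smoothness class cannot be bounded from the data (Low, 1997; Armstrong and Koles\'ar, 2018). A researcher must therefore supply a curvature bound, or trust a bandwidth rule that supplies one implicitly. The normal selection model avoids this choice by making the MTE linear in the selection index, which assumes the shape that one wanted to learn.

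This paper shows that the choice can be avoided nonparametrically, at no cost in rate. We assume that each outcome error is jointly log-concave with the selection error, and we impose no smoothness on the MTE. There are three results.

First, the MTE can bend only where the log-density of the selection error bends (Theorem \ref{t1}). Any average of the MTE is close to the MTE at the barycenter of its weights, with an explicit bound in terms of that log-density. The first stage thus limits the curvature of the second.

Second, we construct a band that is \emph{honest} in finite samples: its coverage is at least $1-\alpha$ for every law in the class (Theorem \ref{t2}). It does not use the link function, that is, the distribution function of the selection error. It allows for estimated covariate effects and an estimated selection index.

Third, the width of this band at each point is controlled by the local curvature of the unknown link (Theorem \ref{t3}). For probit and logit links it is $O((\log n/n)^{2/7})$, uniformly over log-concave dependence structures. If the log-density of the selection error has H\"older smoothness $\beta\in(1,2]$, it is $O((\log n/n)^{\beta/(2\beta+3)})$. None of these orders can be improved, including the logarithm (Theorem \ref{t4}).

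The proof writes the outcome as a series of bounded log-concave functions of itself, which we call layers. Each layer splits the density of the selection error into two log-concave pieces. Because both pieces bend in the same direction, neither can bend much more than their sum. Layers far in the tails are estimated with smaller bandwidths, which removes a logarithmic loss in Theorem \ref{t1}.

The results have limits. Log-concavity is a real restriction, and our class neither contains nor is contained in that of Tsuda, Jin and Okui (2025). First-stage estimates come from an independent sample, with a bound on their error. The band is conservative, its constants are not optimized, and we report no simulations or application.

Section \ref{s2} sets out the model and the inequality. Sections \ref{s3} and \ref{s4} construct the band, Section \ref{s5} studies its width, and Section \ref{s6} concludes. Proofs are in the appendices.

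\subsection{Related literature}

Honest inference in smoothness classes uses either a known smoothness constant (Armstrong and Koles\'ar, 2018) or a self-similarity condition (Gin\'e and Nickl, 2010; Chernozhukov, Chetverikov and Kato, 2014; Chen, Christensen and Kankanala, 2025). Wu et al.\ (2026) study debiasing for regression on an estimated propensity score, also under smoothness conditions on the target.

Shape restrictions offer another route. The idea of turning multiscale confidence statements into a band by a shape restriction is due to Hengartner and Stark (1995) and D\"umbgen (2003). Doss and VandenBerg (2026) apply it to continuous treatments. Closest to our construction, Walther et al.\ (2022) use tangent and chord bounds to obtain a band for a log-concave density, and Lemma \ref{l1} is a closed-form relative of their bounds. These papers restrict the shape of the target itself. Our MTE need not be monotone, convex or log-concave, and its regularity has to be derived. D\"umbgen, Kolesnyk and Wilke (2017) earlier obtained regularity from the log-concavity of a distribution function and its complement. The exponent $2/7$ is familiar from density estimation with current status data (Groeneboom, Jongbloed and Witte, 2010).

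Heckman and Honor\'e (1990) introduced log-concavity into the Roy model as a substitute for normality. Olsen (1980) and Brinch, Mogstad and Wiswall (2017) work with linear conditional means, and Theorem \ref{t1} bounds the error of such specifications. Its proof starts from the transport proof of the Pr\'ekopa--Leindler inequality (McCann, 1997). Its case $\Delta=0$ corresponds to the equality case of Dubuc (1977). Stability results for that inequality (Ball and B\"or\"oczky, 2010; Figalli, van Hintum and Tiba, 2025) compare functions up to translation, whereas here the translations are the object of interest.

\subsection{Notation}

We write $a_+=\max(a,0)$, and $|\mathcal C|$ for the length of an interval. For a convex function $\psi$, $\psi'$ is the right derivative and $\psi''$ is the second derivative as a nonnegative measure. Underlines and overlines denote lower and upper confidence bounds. Positive constants $c,C$ may change from line to line. We use two standard facts.
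\begin{itemize}
\item[(F1)] Integrating a log-concave function over some of its arguments gives a log-concave function (Pr\'ekopa, 1973).
\item[(F2)] A log-concave variable $\xi$ with mean zero and variance one has density at most one, and $\Pr(|\xi|>y)\le e^{1-y}$ for all $y\ge 0$ (Lov\'asz and Vempala, 2007, Lemmas 5.5 and 5.7).
\end{itemize}

\section{Framework}\label{s2}

We observe $n\ge2$ independent copies of $(Y,D,Z)$, where $Z$ collects the instruments and the covariates $X$. The model is
\[
Y=DY_1+(1-D)Y_0,\qquad Y_d=\mu_d(X)+U_d,\qquad D=1\{U_D\le T\},\qquad T=\mu_D(Z),
\]
with $E[U_d]=0$.

\begin{assumption}\label{a1}
$(U_0,U_1,U_D)$ is independent of $Z$. For $d=0,1$, the pair $(U_d,U_D)$ has a log-concave density $g_d$ on $\R^2$.
\end{assumption}

Independence is the usual condition in applications (Carneiro and Lee, 2009). Log-concavity holds in the normal selection model. It also holds whenever the errors are linear combinations of independent normal, logistic, exponential or uniform factors, provided the pairs have densities.

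Let $F$ and $f=e^{-\psi}$ be the distribution function and density of $U_D$. By (F1), $\psi$ is convex. For $t$ in the interior of the support, let $m_d(t)$ and $\sigma_d(t)$ be the mean and standard deviation of $U_d$ given $U_D=t$. With $t_p=F^{-1}(p)$,
\[
\MTE(p,x)=\mu_1(x)-\mu_0(x)+m_1(t_p)-m_0(t_p).
\]

Our first result bounds the departure of $m_d$ from linearity. Set $\omega(0)=0$ and, for $\Delta>0$,
\[
\omega(\Delta)=\min\Big\{\sqrt{e^\Delta-1},\ (e^\Delta-1)\Big(2+\log\frac1{1-e^{-\Delta}}\Big)\Big\}.
\]
Thus $\omega(\Delta)\sim\Delta\log(1/\Delta)$ as $\Delta\to0$.

\begin{theorem}\label{t1}
Let Assumption \ref{a1} hold. Let $\pi$ be a probability measure on the interior of the support of $f$ under which $|t|$, $|\psi(t)|$ and $E[|U_d|\mid U_D=t]$ are integrable. Put $\bar t=\int t\,d\pi$ and $\Delta=\int\psi\,d\pi-\psi(\bar t)$. Then
\[
\Big|\int m_d\,d\pi-m_d(\bar t)\Big|\le\sigma_d(\bar t)\,\omega(\Delta).
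\]
\end{theorem}

The integrability conditions hold if $\pi$ has compact support or a bounded density with respect to $F$. Three consequences follow at once.
\begin{itemize}
\item Under a probit link, $\Delta$ is half the variance of $\pi$. A local average treatment effect over an index window of length $h$ is then within $O(h^2\log(1/h))$ of the MTE at its barycenter, with an explicit constant.
\item Under a probit link, the choice $\pi=F$ gives $\Delta=1/2$. The average treatment effect at $x$ therefore differs from $\MTE(1/2,x)$ by at most $0.81\{\sigma_0(t_{1/2})+\sigma_1(t_{1/2})\}$. This bound involves only features of the model at the median of $U_D$, so it does not need a large support.
\item If $U_D$ is uniform, as in the linear probability model, then $\Delta=0$ for every $\pi$. The MTE is then exactly linear in $p$.
\end{itemize}

The theorem has a near converse, which also shows that the class of admissible MTE functions is large.

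\begin{proposition}\label{p1}
(i) Let $f=e^{-\psi}$ be a log-concave density and $s>0$. If $s\psi+\theta$ and $s\psi-\theta$ are convex, there is a log-concave pair $(U,U_D)$ with $U_D\sim f$, conditional mean $\theta$ and conditional standard deviation $\sqrt2\,s$.

(ii) There are log-concave laws and measures $\pi$ along which $\Delta\to0$ and the ratio of the two sides in Theorem \ref{t1} tends to one.
\end{proposition}

\section{Estimation}\label{s3}

\paragraph{First stage.}
An independent auxiliary sample provides estimates $\hat\mu_D,\hat\mu_0,\hat\mu_1$ and rough outcome scales $\hat s_0,\hat s_1>0$. All probabilities below are conditional on that sample. Write $\hat T_i=\hat\mu_D(Z_i)$. We rescale the index affinely so that the range to be used is $[0,1]$. This preserves Assumption \ref{a1}.

\begin{assumption}\label{a2}
For a known $\delta\ge0$ and unknown constants $\tau_0,\tau_1$, we have $|\hat\mu_D(z)-\mu_D(z)|\le\delta$ and $|\hat\mu_d(x)-\mu_d(x)-\tau_d|\le\delta\hat s_d$ for all $z$, $x$ and $d$.
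\end{assumption}

The constants $\tau_d$ mean that the intercepts need not be estimated. With a known index and no covariates, $\delta=0$. With root-$n$ consistent linear indices and bounded regressors, $\delta=n^{-3/7}$ is valid with probability tending to one. If Assumption \ref{a2} can fail, its failure probability is subtracted from the coverage.

Let $R_d=(U_d-\tau_d)/\hat s_d$ and $r_d(t)=E[R_d\mid U_D=t]$. We describe the procedure for $d=1$ and drop that subscript. The case $d=0$ is the same after replacing $(D,T,\hat T,U_D)$ by $(1-D,1-T,1-\hat T,1-U_D)$, which reverses the order of the cells defined below.

\paragraph{Layers.}
Let $\Lambda(y)=1/(1+e^{-y})$ and
\[
\phi(y)=\int_0^1\Lambda(y-v)\,dv=\log(1+e^y)-\log(1+e^{y-1}).
\]
By (F1), $\phi$ and $1-\phi$ are log-concave. Since $0<\Lambda'\le\Lambda$, the function $\log\phi$ is increasing and $1$-Lipschitz. Also $0<\phi(y)<\min(1,e^y)$, and telescoping gives
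\[
y=\sum_{k\ge0}\{\phi(y-k)-\phi(-y-k)\}.
\]
Let $g$ be the density of $(R,U_D)$. For $j\in\{-1,1\}$ and $k\ge0$, define
\[
A_{jk}(t)=\int\phi(jy-k)\,g(y,t)\,dy,\qquad B_j(t)=\sum_{k=0}^\infty A_{jk}(t).
\]
Then $r=(B_1-B_{-1})/f$. By (F1), $A_{jk}(t)$ is log-concave jointly in $(k,t)$, and $f-A_{jk}$ is log-concave in $t$.

Set $K=\lceil\frac13\log n\rceil$ and $\hat R_i=\{Y_i-\hat\mu_1(X_i)\}/\hat s_1$. We use $2K+3$ pairs $(\xi,A)$, each consisting of a statistic in $[0,1]$ and a log-concave function:
\[
(\xi_i,A)=(D_i,\,f)\qquad\text{and}\qquad(\xi_i,A)=\big(D_i\phi(j\hat R_i-k),\,A_{jk}\big),\quad j=\pm1,\ 0\le k\le K.
\]
For each pair let $G(t)=\int_{-\infty}^tA$. When $D_i=1$, $\hat R_i$ is within $\delta$ of $R_i$. Because $\log\phi$ is $1$-Lipschitz,
\begin{equation}\label{mean}
e^{-\delta}G(T_i)\le E[\xi_i\mid Z_i]\le e^{\delta}G(T_i).
\end{equation}

\paragraph{Local averages.}
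Let $N=\lceil\sqrt n\,\rceil$, and split $(0,1]$ into the cells $((l-1)/N,l/N]$, $l=1,\dots,N$. Let $n_l$ be the number of observations with $\hat T_i$ in cell $l$, and let $\bar\xi_l$ be their mean of $\xi_i$. For a bandwidth $h=q/N$ in $\mathcal H=\{1/N,2/N,\dots,1\}$, put
\[
S(l,h)=\frac1q\sum_{l'=l+1}^{l+q}\bar\xi_{l'},\qquad w(l,h)=\Big(q\min_{l<l'\le l+q}n_{l'}\Big)^{-1}.
\]
These averages estimate $H_h(t)=h^{-1}\int_t^{t+h}G$ near $t=l/N$. Differencing $H_h$ gives a smoothed version of $A$:
\[
a_h(t):=\frac{H_h(t)-H_h(t-h)}{h}=\int_{-1}^1(1-|v|)\,A(t+hv)\,dv.
\]

\section{Uniform confidence band}\label{s4}

The band is computed in four steps. The only critical value is $\lambda=\log\{(8K+12)N^2/\alpha\}$.

\paragraph{Step 1: bounds for the averages.}
With $l^-=\lfloor N(t-\delta)\rfloor-1$ and $l^+=\lceil N(t+\delta)\rceil+1$, set
\begin{align*}
\ul H_h(t)&=e^{-\delta}\Big(\sqrt{S(l^-,h)}-\sqrt{\lambda w(l^-,h)}\Big)_+^2,\\
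\ol H_h(t)&=e^{\delta}\Big(\sqrt{S(l^+,h)}+\sqrt{\lambda w(l^+,h)}\Big)^2.
\end{align*}
If a required cell is empty or does not exist, use the trivial bound $0$ or $1$. Then set
\[
\ul a_h(t)=\{\ul H_h(t)-\ol H_h(t-h)\}_+/h,\qquad\ol a_h(t)=\{\ol H_h(t)-\ul H_h(t-h)\}_+/h.
\]

\paragraph{Step 2: bounds for the layers.}
Let $M(a,a')=4aa'/(\sqrt a+\sqrt{a'})^2$, with $M=0$ if $aa'=0$. This mean is nondecreasing in each argument. The next lemma replaces the usual bias calculation.

\begin{lemma}\label{l1}
For every integrable log-concave $A$, every $t$ and every $h>0$,
\[
A(t)\ge M\big(a_h(t-h),a_h(t+h)\big),\qquad A(t)\,A(t+2h)\le a_h(t+h)^2.
\]
\end{lemma}

Accordingly, define
\[
\ul A_h(t)=M\big(\ul a_h(t-h),\ul a_h(t+h)\big),\qquad\ol A_h(t)=\ol a_h(t+h)^2/\ul A_h(t+2h),
\]
with $\ol A_h=\infty$ if the denominator is zero. Keep the best bounds, $\ul A=\max_{h\in\mathcal H}\ul A_h$ and $\ol A=\min_{h\in\mathcal H}\ol A_h$. This gives $\ul f,\ol f$ and $\ul A_{jk},\ol A_{jk}$.

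\paragraph{Step 3: bounds for the conditional mean.}
With $\varrho_j=(\ol A_{jK}/\ul A_{j0})^{1/K}$, let
\[
\ul B_j=\sum_{k=0}^K\ul A_{jk},\qquad\ol B_j=\sum_{k=0}^K\ol A_{jk}+\frac{\varrho_j}{1-\varrho_j}\,\ol A_{jK}.
\]
Take $\ol B_j=\infty$ if $\ul A_{j0}=0$ or $\varrho_j\ge1$. Then set
\[
\ul r=\ul B_1/\ol f-\ol B_{-1}/\ul f,\qquad\ol r=\ol B_1/\ul f-\ul B_{-1}/\ol f,
\]
with $(\ul r,\ol r)=(-\infty,\infty)$ where $\ul f$ or $\ol f$ vanishes. Doing this for both treatment states, and undoing the reflection, gives $\ul r_d(t)$ and $\ol r_d(t)$.

\paragraph{Step 4: the band.}
Using the pair $(D_i,f)$, define
\begin{gather*}
\ul F(t)=\sup\{\ul H_h(v):h\in\mathcal H,\ v+h\le t\},\qquad\ol F(t)=\inf\{\ol H_h(v):h\in\mathcal H,\ v\ge t\},\\
\mathcal Q(p)=\{t:\ul F(t)\le p\le\ol F(t)\}.
\end{gather*}
The band $\mathcal C(p,x)$ is the interval with endpoints
\begin{align*}
&\hat\mu_1(x)-\hat\mu_0(x)+\inf_{t\in\mathcal Q(p)}\{\hat s_1\ul r_1(t)-\hat s_0\ol r_0(t)\}-\delta(\hat s_0+\hat s_1),\\
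&\hat\mu_1(x)-\hat\mu_0(x)+\sup_{t\in\mathcal Q(p)}\{\hat s_1\ol r_1(t)-\hat s_0\ul r_0(t)\}+\delta(\hat s_0+\hat s_1).
\end{align*}
All the bounds are step functions of $t$ with $O(N)$ pieces in $[0,1]$. Once the residuals are available, computing them takes $O(n\log n)$ operations.

\begin{theorem}\label{t2}
Under Assumptions \ref{a1} and \ref{a2}, for every $n\ge2$ and $\alpha\in(0,1)$,
\[
\Pr\big(\MTE(p,x)\in\mathcal C(p,x)\text{ for all }p\in(0,1)\text{ and all }x\ \big|\ Z_1,\dots,Z_n\big)\ge1-\alpha.
\]
\end{theorem}

Coverage requires nothing of the instrument distribution or of the scales $\hat s_d$. Where the instrument has too little variation, the band is uninformative but remains valid.

\section{Asymptotic Theory}\label{s5}

We now bound the width. Fix $b\ge1$ and $\eta\in(0,1/4)$. Neither is used to compute the band.

\begin{assumption}\label{a3}
(a) $f\ge1/b$ on $[0,1]$. (b) Each cell contains $\hat T_i$ with probability at least $1/(bN)$. (c) $E\exp|R_d|\le b$ for $d=0,1$.
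\end{assumption}

Part (b) holds if $\hat T_i$ has a density of at least $1/b$ on $[0,1]$. Part (c) restricts only the preliminary centering and scaling. Let $s_d$ be the standard deviation of $U_d$. By (F2), $E\exp\{|U_d|/(2s_d)\}\le1+e$, so (c) holds for a suitable $b$ whenever $\hat s_d\ge2s_d$ and $|\tau_d|/\hat s_d$ is bounded.

Such values are easy to find. Put $\rho_d=\Pr(D=d)$. By (F2) and Chebyshev's inequality, the interquartile range of $U_d$ given $D=d$ lies between $\rho_ds_d/2$ and $4s_d/\sqrt{\rho_d}$, and the median is within $2s_d/\sqrt{\rho_d}$ of zero. One can therefore center the auxiliary residuals at their median and estimate $8/\rho_d$ times that range. This makes $\hat s_d$ of the order of $s_d$.

In this section and Appendix \ref{appC}, the constants $c,C,h_0,n_0$ depend only on $(b,\eta)$, except in Theorem \ref{t4}. The first lemma is the source of all the regularity that we use. Write $\chi_{jk}=-\log A_{jk}$.

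\begin{lemma}\label{l2}
Under Assumptions \ref{a1} and \ref{a3}, $\int A_{jk}\le be^{-k}$ for all $j$ and $k\ge0$. On $[\eta/2,1-\eta/2]$, the functions $f$ and $e^kA_{jk}$ lie between $c$ and $C$, their logarithms are $C$-Lipschitz, and
\[
e^{-k}\chi_{jk}''(dt)\le C\{\psi''(dt)+dt\}.
\]
\end{lemma}

Call $h$ \emph{admissible} if $n^{-1/5}\le h\le h_0$ and $\delta\le h/(\log n)^3$. Define
\[
\mathcal R(t,h)=h\,\psi''([t-4h,t+4h])+h^2+\sqrt{\frac{\log n}{nh^3}}+\frac\delta h.
\]

\begin{lemma}\label{l3}
Let Assumptions \ref{a1}--\ref{a3} hold, $n\ge n_0$ and $\alpha\in[1/n,1)$. With probability at least $1-\alpha-1/n$, all the bounds of Section \ref{s4} are correct and the following holds. For all admissible $h$, all $t\in[3\eta/4,1-3\eta/4]$, $j=\pm1$ and $k\le K$,
\[
ce^{-k}\le\ul A_{jk}(t)\le\ol A_{jk}(t)\le Ce^{-k},\qquad\ol A_{jk}(t)-\ul A_{jk}(t)\le\frac{C\,\mathcal R(t,h)}{(k+1)^2}.
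\]
The same inequalities hold for $\ul f,\ol f$ with $k=0$.
\end{lemma}

The errors are summable over the layers, which leads to the main theorem. Let $\mathcal P=\{p:t_p\in[\eta,1-\eta]\}$.

\begin{theorem}\label{t3}
Let Assumptions \ref{a1}--\ref{a3} hold, $n\ge n_0$ and $\alpha\in[1/n,1)$. With probability at least $1-\alpha-1/n$, the band covers the MTE function and, for all $p\in\mathcal P$, all $x$ and all admissible $h$,
\begin{equation}\label{width}
|\mathcal C(p,x)|\le C(\hat s_0+\hat s_1)\Big\{h\,\psi''([t_p-5h,t_p+5h])+h^2+\sqrt{\frac{\log n}{nh^3}}+\frac\delta h\Big\}.
\end{equation}
\end{theorem}

The dependence between the outcome and selection errors does not appear in \eqref{width}. Choosing $h$ gives the following rates.

\begin{corollary}\label{c1}
On the event of Theorem \ref{t3}, the following statements hold.

(i) Let $\beta\in(1,2]$, and suppose $|\psi'(t)-\psi'(t')|\le L|t-t'|^{\beta-1}$ on $(0,1)$. If $\delta\le(\log n/n)^{(\beta+1)/(2\beta+3)}$, then
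\[
\sup_{p\in\mathcal P,\,x}|\mathcal C(p,x)|\le C(1+L)(\hat s_0+\hat s_1)\Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+3)}.
\]
The conclusion holds for $\beta=1$ and $L=0$ with no condition on $\psi$.

(ii) For every link, if $\delta\le(\log n/n)^{3/7}$, then $\int_{\mathcal P}|\mathcal C(p,x)|\,dp\le C(\hat s_0+\hat s_1)(\log n/n)^{2/7}$.
\end{corollary}

Probit and logit links have $\beta=2$. The resulting width $(\log n/n)^{2/7}$ is smaller by a power of $n$ than that of a band undersmoothed with bandwidth $n^{-a}$, $a>1/7$. The first-stage condition $\delta\le(\log n/n)^{3/7}$ is implied by the rate that Tsuda, Jin and Okui (2025) require of the propensity score. A slower first stage widens our band but does not affect its coverage.

The last theorem shows that these uniform widths are optimal, even in the most favorable design. For a band $\mathcal C_n$, write $W_n=\sup_{p\in\mathcal P}|\mathcal C_n(p)|$.

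\begin{theorem}\label{t4}
Suppose there are no covariates, $T$ is observed and uniform on $[0,1]$, and $\alpha<1/2$.

(i) Let $P_0$ satisfy Assumption \ref{a1}. Suppose $-\log g_1$ is finite and twice continuously differentiable, with positive definite Hessian, near some point $(u_0,t_0)$ with $t_0\in(\eta,1-\eta)$. There is $c>0$ such that any band with coverage at least $1-\alpha$ over the laws that satisfy Assumption \ref{a1} and have the same link as $P_0$ obeys
\[
\liminf_{n\to\infty}P_0\big(W_n\ge c(\log n/n)^{2/7}\big)\ge1-2\alpha.
\]

(ii) Let $\beta\in(1,2)$. Consider the laws that satisfy Assumption \ref{a1} and the H\"older condition of Corollary \ref{c1} with $L=7$. There are $c>0$ and laws $P_n$ in this class, satisfying Assumption \ref{a3} with $\hat s_d=1$, $\tau_d=0$ and a fixed $b$, such that any band with coverage at least $1-\alpha$ over the class obeys
\[
\liminf_{n\to\infty}P_n\big(W_n\ge c(\log n/n)^{\beta/(2\beta+3)}\big)\ge1-2\alpha.
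\]
\end{theorem}

Part (i) applies to every nondegenerate normal selection model. Knowing that the link is probit therefore cannot improve the order of our band, even at that model. Letting $\beta\downarrow1$ in part (ii) shows that the worst-case exponent $1/5$ cannot be improved either.

\begin{remark}
There is no conflict with Low (1997). His argument adds to the target a small bump that the data cannot detect. Here a sharp bump in the MTE forces curvature in $\psi$, and the curvature of a convex function can be bounded above from its local averages.
\end{remark}

\begin{remark}
Binary outcomes are covered as well. Suppose there are no covariates and $Y_d=1\{\mu_d+U_d>0\}$. Use the single layer $A(t)=f(t)\Pr(Y_1=1\mid U_D=t)$ with $\xi=DY$, and the bounds $\ul A/\ol f$ and $\ol A/\ul f$. Both $A$ and $f-A$ are log-concave by (F1). Theorems \ref{t2} and \ref{t3} then hold by the same proofs, with $\hat s_d=1$. Assumption \ref{a3}(c) is replaced by $1/b\le\Pr(Y_d=1\mid U_D=t)\le1-1/b$ on $[0,1]$, which supplies the lower bounds in Lemma \ref{l2}.
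\end{remark}

\section{Conclusion}\label{s6}

Under joint log-concavity, the smoothness needed for inference on the MTE function follows from the first stage and need not be assumed. This yields a closed-form band that is valid in finite samples and whose width has the optimal order, simultaneously over links of different smoothness.

Several questions remain. Sharper critical values and better use of the shape restriction would narrow the band in moderate samples. We do not claim that the term $\delta/h$ in \eqref{width} is optimal, and debiasing the first stage may reduce it. Finally, the proof of Theorem \ref{t1} does not use that $U_D$ is scalar, which suggests an extension to multivalued treatments.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Armstrong, T. B. and M. Koles\'ar (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.

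Ball, K. M. and K. J. B\"or\"oczky (2010). Stability of the Pr\'ekopa--Leindler inequality. \emph{Mathematika} 56, 339--356.

Bj\"orklund, A. and R. Moffitt (1987). The estimation of wage gains and welfare gains in self-selection models. \emph{Review of Economics and Statistics} 69, 42--49.

Brinch, C. N., M. Mogstad and M. Wiswall (2017). Beyond LATE with a discrete instrument. \emph{Journal of Political Economy} 125, 985--1039.

Carneiro, P. and S. Lee (2009). Estimating distributions of potential outcomes using local instrumental variables with an application to changes in college enrollment and wage inequality. \emph{Journal of Econometrics} 149, 191--208.

Chen, X., T. Christensen and S. Kankanala (2025). Adaptive estimation and uniform confidence bands for nonparametric structural functions and elasticities. \emph{Review of Economic Studies} 92, 162--196.

Chernozhukov, V., D. Chetverikov and K. Kato (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Annals of Statistics} 42, 1787--1818.

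Doss, C. R. and R. O. VandenBerg (2026). Adaptive confidence bands for a continuous treatment effect curve under shape constraints. arXiv:2611.33440.

Dubuc, S. (1977). Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales. \emph{Annales de l'Institut Fourier} 27, 135--165.

D\"umbgen, L. (2003). Optimal confidence bands for shape-restricted curves. \emph{Bernoulli} 9, 423--449.

D\"umbgen, L., P. Kolesnyk and R. A. Wilke (2017). Bi-log-concave distribution functions. \emph{Journal of Statistical Planning and Inference} 184, 1--17.

Figalli, A., P. van Hintum and M. Tiba (2025). Sharp quantitative stability for the Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities. arXiv:2501.04656.

Gin\'e, E. and R. Nickl (2010). Confidence bands in density estimation. \emph{Annals of Statistics} 38, 1122--1170.

Groeneboom, P., G. Jongbloed and B. I. Witte (2010). Maximum smoothed likelihood estimation and smoothed maximum likelihood estimation in the current status model. \emph{Annals of Statistics} 38, 352--387.

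Heckman, J. J. and B. E. Honor\'e (1990). The empirical content of the Roy model. \emph{Econometrica} 58, 1121--1149.

Heckman, J. J. and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica} 73, 669--738.

Hengartner, N. W. and P. B. Stark (1995). Finite-sample confidence envelopes for shape-restricted densities. \emph{Annals of Statistics} 23, 525--550.

Lov\'asz, L. and S. Vempala (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures and Algorithms} 30, 307--358.

Low, M. G. (1997). On nonparametric confidence intervals. \emph{Annals of Statistics} 25, 2547--2554.

McCann, R. J. (1997). A convexity principle for interacting gases. \emph{Advances in Mathematics} 128, 153--179.

Olsen, R. J. (1980). A least squares correction for selectivity bias. \emph{Econometrica} 48, 1815--1820.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum (Szeged)} 34, 335--343.

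Tsuda, T., Y. Jin and R. Okui (2025). A uniform confidence band for the marginal treatment effect function. arXiv:2501.17455.

Walther, G., A. Ali, X. Shen and S. Boyd (2022). Confidence bands for a log-concave density. arXiv:2011.03668.

Wu, J., M. Bonvini, E. H. Kennedy, J. E. Brand and Y. Xie (2026). On regression with estimated covariates and conditional effects given the propensity score. arXiv:2607.27685.
\par\endgroup

\appendix

\section{Proofs of Theorem \ref{t1} and Proposition \ref{p1}}

\begin{proof}[Proof of Theorem \ref{t1}]
Drop the subscript $d$. Let $Q_t$ be the quantile function of $U$ given $U_D=t$. The conditional density is log-concave, so $Q_t$ is continuously differentiable on $(0,1)$, with $Q_t'(v)=f(t)/g(Q_t(v),t)$.

Put $Q=\int Q_t\,\pi(dt)$. This is finite because $|Q_t(v)|\le E[|U|\mid U_D=t]/\min(v,1-v)$. By Tonelli's theorem, $Q$ is strictly increasing and locally absolutely continuous, with $Q'=\int Q_t'\,\pi(dt)$ almost everywhere. Apply Jensen's inequality first to $\log g$, which is concave and bounded above, and then to the logarithm. For almost every $v$,
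\[
\log g(Q(v),\bar t)\ge\int\log g(Q_t(v),t)\,d\pi=-\int\psi\,d\pi-\int\log Q_t'(v)\,d\pi\ge-\int\psi\,d\pi-\log Q'(v).
\]
Hence $g(Q(v),\bar t)\,Q'(v)/f(\bar t)\ge e^{-\Delta}$.

Let $\nu_0$ be the law of $U$ given $U_D=\bar t$, and let $\nu_1$ be the image of the uniform law under $Q$. A change of variables gives $\nu_0\ge e^{-\Delta}\nu_1$. Thus $\nu_1$ has a density $\ell\le e^\Delta$ with respect to $\nu_0$. Its mean is $\int m\,d\pi$ by Fubini's theorem. With $\zeta=U-m(\bar t)$ and expectations under $\nu_0$,
\[
\int m\,d\pi-m(\bar t)=E[\zeta(\ell-1)]=-e^{\Delta}E[\zeta(1-e^{-\Delta}\ell)].
\]
Since $E\ell^2\le e^\Delta$, the Cauchy--Schwarz inequality bounds the middle expression by $\sigma(\bar t)\sqrt{e^\Delta-1}$ in absolute value. This settles the case $\Delta=0$.

For $\Delta>0$, the weight $1-e^{-\Delta}\ell$ lies in $[0,1]$ and has mean $\varepsilon=1-e^{-\Delta}$. By (F2),
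\[
E\big[|\zeta|(1-e^{-\Delta}\ell)\big]\le\sigma(\bar t)\int_0^\infty\min(\varepsilon,e^{1-y})\,dy=\sigma(\bar t)\,\varepsilon\,\{2+\log(1/\varepsilon)\}.
\]
Multiplying by $e^\Delta$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
(i) Take $g(u,t)=f(t)(2s)^{-1}e^{-|u-\theta(t)|/s}$. Up to a constant, $-\log g$ is the maximum of the two convex functions $\psi(t)\pm\{u-\theta(t)\}/s$.

(ii) Take $g(u,t)\propto e^{-u}1\{0\le u\le a-|t|,\ |t|\le2\}$, and let $\pi$ be uniform on $\{-1,1\}$. Centering $U$ does not affect either side of the inequality. With $y=a-|t|$, we have $f(t)\propto1-e^{-y}$ and $m(t)=1-y/(e^y-1)$. As $a\to\infty$,
\[
\Delta\sim(e-1)e^{-a},\qquad m(0)-m(\pm1)\sim(e-1)ae^{-a},\qquad\sigma(0)\to1.
\]
Finally, $\omega(\Delta)\sim\Delta\log(1/\Delta)\sim(e-1)ae^{-a}$.
\end{proof}

\section{Proofs of Lemma \ref{l1} and Theorem \ref{t2}}

\begin{proof}[Proof of Lemma \ref{l1}]
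For the first inequality, we may assume that $a_\pm:=a_h(t\pm h)>0$. Then $t$ is interior to the support of $A$, so there is $y$ with $A(t+hv)\le A(t)e^{yv}$ for all $v$. Integrating against the triangular kernel gives
\[
a_+\le A(t)\Big(\frac{e^y-1}{y}\Big)^2,\qquad a_-\le A(t)\Big(\frac{1-e^{-y}}{y}\Big)^2,
\]
where $y=0$ is read by continuity. Therefore $\sqrt{A(t)/a_+}+\sqrt{A(t)/a_-}\ge y\coth(y/2)\ge2$, which rearranges to the claim.

For the second inequality, we may assume that $A(t)A(t+2h)>0$. Jensen's inequality and the concavity of $\log A$ give
\[
\log a_h(t+h)\ge\int_{-1}^1(1-|v|)\log A(t+h+hv)\,dv\ge\tfrac12\log A(t)+\tfrac12\log A(t+2h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Condition on $Z_1,\dots,Z_n$. Let $\Sigma$ be a sum of independent variables in $[0,1]$ with mean $\mu$. Chernoff's bound gives the tail estimate $\exp\{-(y\log(y/\mu)-y+\mu)\}$ at a point $y$ on either side of $\mu$. Since $\log(y/\mu)\ge2(1-\sqrt{\mu/y})$, this is at most $\exp\{-(\sqrt y-\sqrt\mu)^2\}$.

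Each $S(l,h)/w(l,h)$ is such a sum. There are at most $N^2$ windows, and $4K+6$ statistics over the two treatment states. By a union bound, with probability at least $1-\alpha$,
\begin{equation}\label{conc}
\big|\sqrt{S(l,h)}-\sqrt{ES(l,h)}\big|\le\sqrt{\lambda w(l,h)}
\end{equation}
for all statistics and all windows without empty cells.

An observation in cell $l'$ has $(l'-1)/N-\delta\le T_i\le l'/N+\delta$. The function $G$ is nondecreasing. Its value at the upper endpoint is therefore at most its average over the next interval of length $1/N$, and its value at the lower endpoint is at least its average over the preceding one. With \eqref{mean}, this yields
\begin{equation}\label{sand}
e^{-\delta}H_h\Big(\frac{l-1}{N}-\delta\Big)\le ES(l,h)\le e^{\delta}H_h\Big(\frac{l+1}{N}+\delta\Big).
\end{equation}
By construction, $(l^-+1)/N+\delta\le t\le(l^+-1)/N-\delta$, and $H_h$ is nondecreasing. So \eqref{conc} implies $\ul H_h\le H_h\le\ol H_h$ and $\ul a_h\le a_h\le\ol a_h$ everywhere. Lemma \ref{l1} then gives $\ul A\le A\le\ol A$.

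If $A_{j0}(t)>0$, log-concavity in $k$ gives $A_{j,K+i}\le A_{jK}(A_{jK}/A_{j0})^{i/K}$ for $i\ge1$. Summing over $i$ shows that $\ul B_j\le B_j\le\ol B_j$. Hence $\ul r_d\le r_d\le\ol r_d$.

For the pair $(D_i,f)$ we have $G=F$, so $\ul F\le F\le\ol F$ and $t_p\in\mathcal Q(p)$ for all $p$. Finally, $\mu_d(x)+m_d(t)=\mu_d(x)+\tau_d+\hat s_dr_d(t)$, which is within $\delta\hat s_d$ of $\hat\mu_d(x)+\hat s_dr_d(t)$.
\end{proof}

\section{Proofs of Lemmas \ref{l2} and \ref{l3} and Theorem \ref{t3}}\label{appC}

Assumption \ref{a3} is unchanged by the reflection, so it suffices to treat $d=1$.

\begin{proof}[Proof of Lemma \ref{l2}]
Since $\phi(y)\le e^y$, we have $\int A_{jk}=E\phi(jR-k)\le be^{-k}$. Write $A^*_{jk}=f-A_{jk}$, which is log-concave.

\emph{Lower bounds.} Let $y_0=\log(8b^2/\eta)$, and let $I$ be $[0,\eta/4]$ or $[1-\eta/4,1]$. By Assumption \ref{a3} and Markov's inequality,
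\[
\Pr(U_D\in I,\ |R|\le y_0)\ge\frac{\eta}{4b}-be^{-y_0}=\frac{\eta}{8b}.
\]
For $|y|\le y_0$, we have $e^k\phi(jy-k)\ge\phi(-y_0)$ and $1-\phi(jy-k)\ge1-\phi(y_0)$. Hence each of $e^kA_{jk}$ and $A^*_{jk}$ is at least $c$ somewhere in each of the two intervals $I$. By log-concavity, both are at least $c$ on $I'=[\eta/4,1-\eta/4]$. So is $f$.

\emph{Upper and Lipschitz bounds.} Let $B$ be any of these three functions, so that $\int B\le b$. For $t\in I'$, one endpoint of $I'$ is at distance at least $1/4$ from $t$. Log-concavity gives $B\ge\sqrt{cB(t)}$ on the half of that segment nearest to $t$. Thus $B(t)\le64b^2/c$. The concave function $\log B$ is therefore bounded by $C$ in absolute value on $I'$, and so it is $C$-Lipschitz on $[\eta/2,1-\eta/2]$.

\emph{Curvature.} Write $A_{jk}=e^{-\chi}$ and $A^*_{jk}=e^{-\chi_*}$. Differentiating $e^{-\chi}+e^{-\chi_*}=e^{-\psi}$ twice in the sense of distributions gives
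\[
A_{jk}\,\chi''(dt)+A^*_{jk}\,\chi_*''(dt)=f\,\psi''(dt)+\big\{A_{jk}(\chi')^2+A^*_{jk}(\chi_*')^2-f(\psi')^2\big\}\,dt.
\]
Both terms on the left are nonnegative measures, $A_{jk}\ge ce^{-k}$, and the expression in braces is bounded by $C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Work on the event that \eqref{conc} holds and $\min_ln_l\ge n/(2bN)$. By Chernoff's bound, the second condition fails with probability at most $Ne^{-n/(8bN)}\le1/n$. Note that $\lambda\le C\log n$. Take $h_0\le\eta/20$, and $n_0$ large enough that $2\delta+3/N\le h$ for every admissible $h$. Fix a pair $(\xi,A)$, with $k=0$ when $A=f$, and write $\chi=-\log A$.

\emph{Step 1: sampling error.} Let $u\in\mathcal H$ satisfy $u\le h$, and let $[v,v+u]\subset[t-4h,t+4h]$. The arguments of $H_u$ in \eqref{sand}, for $l=l^\pm$, are within $2\delta+3/N$ of $v$. All the windows involved thus lie in $[\eta/2,1-\eta/2]$. There, by Lemma \ref{l2}, $G$ is bounded by $be^{-k}$ and is $Ce^{-k}$-Lipschitz. Also $w(l,u)\le2b/(nu)$. Under \eqref{conc}, $(\sqrt S\pm\sqrt{\lambda w})_+^2$ is within $4\sqrt{\lambda wES}+4\lambda w$ of $ES$. Therefore
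\begin{equation}\label{Herr}
\ol H_u(v)-\ul H_u(v)\le C\Big\{\sqrt{\frac{e^{-k}\log n}{nu}}+\frac{\log n}{nu}+e^{-k}\Big(\delta+\frac1N\Big)\Big\}.
\end{equation}

Now let $u$ be the largest element of $\mathcal H$ not exceeding $h/(k+1)^2$. For $n\ge n_0$, we have $u\ge h/\{2(k+1)^2\}$. Put
\[
\theta=\sqrt{\frac{e^k\log n}{nu^3}}+\frac\delta u.
\]
Since $e^k\le en^{1/3}$, $nh^3\ge n^{2/5}$ and $\delta\le h/(\log n)^3$, the quantity $\theta$ tends to zero uniformly in $k\le K$ and admissible $h$.

Divide \eqref{Herr} by $u$ and by $a_u\ge ce^{-k}$. The terms coming from $\log n/(nu)$ and $1/N$ are at most a multiple of the first term of $\theta$. It follows that $\log\ul a_u$ and $\log\ol a_u$ are within $C\theta$ of $\log a_u$ at the points $t+iu$, $i\in\{-1,1,3\}$.

\emph{Step 2: approximation error.} Let $\kappa=\chi'(t)$ and $\Gamma=\chi''([t-4u,t+4u])$. Both are bounded by $C$ in absolute value, by Lemma \ref{l2}. Convexity gives $|\chi(t+v)-\chi(t)-\kappa v|\le4u\Gamma$ for $|v|\le4u$. Put $\epsilon=u\Gamma+u^2+\theta$. The triangular kernel is symmetric, so both $\log\ul a_u(t+iu)$ and $\log\ol a_u(t+iu)$ equal
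\[
\log A(t)-i\kappa u+O(\epsilon),\qquad i\in\{-1,1,3\}.
\]
Next,
\[
\log M(a,a')=\tfrac12\log(aa')-2\log\cosh\big\{\tfrac14\log(a/a')\big\},
\]
and $\log\cosh$ is $1$-Lipschitz with $0\le\log\cosh y\le y^2/2$. Hence
\[
\log\ul A_u(t)=\log A(t)+O(\epsilon),\qquad\log\ul A_u(t+2u)=\log A(t)-2\kappa u+O(\epsilon).
\]
It follows that
\[
\log\ol A_u(t)=2\{\log A(t)-\kappa u\}-\{\log A(t)-2\kappa u\}+O(\epsilon)=\log A(t)+O(\epsilon).
\]

\emph{Step 3: conclusion.} We have $\ul A_u\le\ul A\le A\le\ol A\le\ol A_u$ and $\epsilon\le C$. This proves the first claim and gives $\ol A(t)-\ul A(t)\le Ce^{-k}\epsilon$. By the curvature bound in Lemma \ref{l2}, which is trivial for $A=f$,
\[
e^{-k}(u\Gamma+u^2)\le C\big\{u\,\psi''([t-4h,t+4h])+u^2\big\}\le\frac{C\,\mathcal R(t,h)}{(k+1)^2}.
\]
Finally,
\[
e^{-k}\theta\le Ce^{-k/2}(k+1)^3\sqrt{\frac{\log n}{nh^3}}+Ce^{-k}(k+1)^2\frac\delta h\le\frac{C\,\mathcal R(t,h)}{(k+1)^2}.\qedhere
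\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Work on the event in the proof of Lemma \ref{l3}, on which the band covers. Let $\mathcal R^*$ be the expression in braces in \eqref{width}.

Suppose $|t-t_p|\le h/2$, so that Lemma \ref{l3} applies and $\mathcal R(t,h)\le\mathcal R^*$. For $n\ge n_0$, we have $\varrho_j\le(Ce^{-K})^{1/K}\le1/2$. The last term of $\ol B_j$ is then at most $Ce^{-K}\le Cn^{-1/3}$. This is at most $C\mathcal R^*$, because $h^2+(nh^3)^{-1/2}\ge n^{-2/7}$. Summing over the layers gives $\ol B_j-\ul B_j\le C\mathcal R^*$ and $\ol B_j\le C$. Together with the bounds on $\ul f$ and $\ol f$, this yields
\begin{equation}\label{rw}
\ol r_d(t)-\ul r_d(t)\le C\mathcal R^*\qquad\text{for }|t-t_p|\le h/2.
\end{equation}

To locate $\mathcal Q(p)$, apply \eqref{Herr} to the pair $(D_i,f)$ with a bandwidth $u\in\mathcal H$ between $h^2/2$ and $h^2$. Such a bandwidth exists because $h^2\ge n^{-2/5}$. With $e_n=h^2+h^{-1}\sqrt{\log n/n}+\delta$, we obtain
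\[
F(t)-Ce_n\le\ul F(t)\le\ol F(t)\le F(t)+Ce_n\qquad\text{for }|t-t_p|\le h/2.
\]
The ratio $e_n/h$ is as small as we wish if $h_0$ is small and $n_0$ is large. Since $f\ge1/b$ and $\ul F,\ol F$ are nondecreasing, every $t\in\mathcal Q(p)$ satisfies $|t-t_p|\le C'e_n\le h/2$. Moreover $e_n\le\mathcal R^*$.

By Lemma \ref{l2}, $A_{jk}$ is $Ce^{-k}$-Lipschitz on $[\eta/2,1-\eta/2]$, so $r_d$ is $C$-Lipschitz there. Combined with \eqref{rw}, this shows that $\ul r_d(t)$ and $\ol r_d(t)$ are within $C\mathcal R^*$ of $r_d(t_p)$ for every $t\in\mathcal Q(p)$. Since $\delta\le\mathcal R^*$, inequality \eqref{width} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For (i), take $h=(\log n/n)^{1/(2\beta+3)}$. It is admissible for $n\ge n_0$, after enlarging $n_0$, because $\delta\le h^2$. The first term in \eqref{width} is at most $10Lh^\beta$, and the other three are at most $h^\beta$. For $\beta=1$, use $\psi''([\eta/2,1-\eta/2])\le C$ from Lemma \ref{l2}.

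For (ii), take $h=(\log n/n)^{1/7}$. Since $f\le C$, Fubini's theorem gives $\int_{\mathcal P}\psi''([t_p-5h,t_p+5h])\,dp\le Ch$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

Set $\beta=2$ in part (i), and in both parts let $h=(\log n/n)^{1/(2\beta+3)}$. We choose a base law and points $t_1,\dots,t_J$ at least $2h$ apart. Let $\Theta$ be smooth, with compact support in $(-1,1)$ and $\Theta'(0)=1$. Let $\zeta$ be smooth and compactly supported, with $\int\zeta=0$ and $\int u\zeta(u)\,du=1$. For a small constant $\gamma>0$, the $l$th alternative replaces $g_1$ by
\[
g^{(l)}(u,t)=g_1(u,t)+\gamma h^\beta\,\Theta'\Big(\frac{t-t_l}{h}\Big)\zeta(u).
\]
It keeps $g_0$, with $U_0$ and $U_1$ independent given $U_D$. Both marginals of $g_1$ are unchanged, so the link is unchanged. The MTE at $p_l=F(t_l)$ changes by $\gamma h^\beta/f(t_l)$.

Convexity is a local property. To show that $g^{(l)}$ is log-concave, it therefore suffices to check the Hessian of $-\log g^{(l)}$ near the support of the perturbation.

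\emph{Construction for (i).} The base law is $P_0$. Choose a closed square of half-side $\varepsilon$, centered at $(u_0,t_0)$ and contained in $\R\times(\eta,1-\eta)$, on which the Hessian of $-\log g_1$ is positive definite. Support $\zeta$ within $\varepsilon/2$ of $u_0$, and place $J\ge c/h$ points $t_l$ within $\varepsilon/4$ of $t_0$. The perturbation and its first two derivatives are $O(\gamma)$. For small $\gamma$, the density $g^{(l)}$ is thus positive on the square, and the Hessian remains positive definite there.

\emph{Construction for (ii).} Place $J\ge ch^{1-\beta}$ points in $[1/3,2/3]$, spaced $h^{\beta-1}$ apart. Under the base law $P_n$, let $U_0$ and $U_1$ be standard normal and independent of $U_D$. Let $\psi'(0)=0$, and let $\psi''$ have density
\[
1+h^{\beta-2}\sum_{l=1}^J1\{|t-t_l|<h\}.
\]
Over an interval of length $y\le h$, $\psi'$ increases by at most $y+h^{\beta-2}y\le2y^{\beta-1}$. If $h<y\le1$, the interval meets at most $y/h^{\beta-1}+2$ windows, so the increase is at most $3y+4h^{\beta-1}\le7y^{\beta-1}$. The H\"older condition therefore holds with $L=7$. Also $f$ is bounded above and below on $[0,1]$ uniformly in $n$, so Assumption \ref{a3} holds with a fixed $b$.

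On the $l$th window, write $g^{(l)}=g_1(1+z)$. Then $z$ and its derivatives up to order two are $O(\gamma)$, except that $\partial_t^2z=O(\gamma h^{\beta-2})$. The Hessian of $-\log g_1$ there is $\mathrm{diag}(1,\,1+h^{\beta-2})$. For small $\gamma$, the Hessian of $-\log g^{(l)}$ is therefore positive definite.

\emph{Indistinguishability.} Under the base law, the density of the data at $(Y,D,T)=(u,1,t)$ is $\int_{-\infty}^tg_1(u,v)\,dv$. The $l$th alternative changes it by
\[
\gamma h^{\beta+1}\,\Theta\Big(\frac{t-t_l}{h}\Big)\zeta(u),
\]
and does not change the density at $D=0$. In both constructions, the base density is at least $c$ wherever this change is nonzero.

Write the likelihood ratio of one observation as $1+\epsilon_l$. Under the base law,
\[
E\epsilon_l=0,\qquad\epsilon_l\epsilon_{l'}=0\ \ (l\ne l'),\qquad E\epsilon_l^2\le C\gamma^2h^{2\beta+3}=C\gamma^2\frac{\log n}{n}.
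\]
Let $\bar L$ be the average over $l$ of the likelihood ratios of the full sample. Then
\[
E(\bar L-1)^2=J^{-2}\sum_{l=1}^J\big\{(1+E\epsilon_l^2)^n-1\big\}\le n^{C\gamma^2}/J.
\]
This tends to zero for small $\gamma$, because $J$ is at least a positive power of $n$.

\emph{Conclusion.} Choose $c$ with $ch^\beta\le\gamma h^\beta/f(t_l)$ for all $l$. Let $\mathcal E$ be the event that, at every $p_l$, the band contains the base MTE and has length less than $ch^\beta$. On $\mathcal E$ the band misses the MTE of each alternative, so $\mathcal E$ has probability at most $\alpha$ under each of them. Averaging over $l$ and using $E|\bar L-1|\to0$, its probability under the base law is at most $\alpha+o(1)$. The band misses the base MTE with probability at most $\alpha$. Hence, under the base law,
\[
\Pr(W_n<ch^\beta)\le2\alpha+o(1).\tag*{$\square$}
\]

\end{document}
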